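\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\mb}{\bar m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sQ}{\mathsf Q}

\title[Large data and low Mach limit for fractional Euler--alignment]{Large-data regularity theory and low Mach number limit for the fractional Euler--alignment system}
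\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider the compressible Euler--alignment system on $\R^d$, $d\ge2$, with alignment of order $2\alpha\in(0,2)$ and Mach number $\e$. Choi and Jung constructed global solutions, uniformly in $\e$, for small data in $H^s$ with $s>\max\{\frac d2,\frac d2+1-2\alpha\}$. We remove the smallness assumption. For every $\alpha$ and for arbitrarily large ill-prepared data of critical regularity, the solution at small Mach number exists as long as the limiting incompressible flow stays regular, and converges to it strongly. In two dimensions this gives global solutions with no condition on the limiting flow. The acoustic part of the data may grow like a negative power of $\e$, and for smooth data we find the optimal power, up to an endpoint in dimension three. For $\alpha<\frac12$ we prove that the uniform small-data theory holds at $s=\frac d2+1-2\alpha$ and fails below it. The obstruction comes from the divergence-free part of the velocity: the density and the potential part may be strictly less regular than scaling suggests.
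\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Euler--alignment systems are the macroscopic counterparts of the Cucker--Smale model \cite{CS07}. This paper concerns the system with pressure and strongly singular communication, written at Mach number $0<\e\le1$:
\begin{equation}\label{EA}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad (t,x)\in\R_+\times\R^d,\quad d\ge2,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\frac1{\e^2}\nabla P(\rho)=\rho\int_{\R^d}\phi(x-y)(u(y)-u(x))\rho(y)\,\mathrm dy .
\end{aligned}
\end{equation}
Here $\phi(x)=c_{d,\alpha}|x|^{-d-2\alpha}$, $0<\alpha<1$, is the kernel of $\Lambda^{2\alpha}=(-\Delta)^\alpha$, and $P(\rho)=\rho^\gamma/\gamma$ with $\gamma\ge1$. The factor $1/\gamma$ only renames $\e$. As in \cite{DKRT18,ST17}, we write the alignment force as $-\rho\,\cC(u,\rho)$, where
\[
\cC(f,g):=\Lambda^{2\alpha}(fg)-f\Lambda^{2\alpha}g .
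\]
The formal limit as $\e\to0$ is
\begin{equation}\label{NS}
\pa_tv+v\cdot\nabla v+\nabla\pi+\Lambda^{2\alpha}v=0,\qquad\nabla\cdot v=0,
\end{equation}
and the Sobolev index left invariant by the scaling of \eqref{NS} is
\[
s_*:=\frac d2+1-2\alpha .
\]

The global theory of strong solutions to \eqref{EA} in several dimensions has so far been a small-data theory. At fixed $\e$, small smooth data were treated by Chen, Tan and Tong \cite{CTT21} and by Bai, Tan and Xue \cite{BTX24}. Bai, Miao, Tan and Xue \cite{BMTX24} treated small data in critical homogeneous Besov spaces when $\alpha>\frac12$. The work closest to ours is that of Choi and Jung \cite{CJ26}. They proved global existence, with bounds independent of $\e$, when $\e^{-1}\|\rho_0-1\|_{H^s}+\|u_0\|_{H^s}$ is small and $s>\max\{\frac d2,s_*\}$. For such data they justified the limit $\e\to0$. In the ill-prepared case their convergence is local in space and time and holds along a subsequence.

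For the compressible Navier--Stokes equations, large ill-prepared data at small Mach number were handled by Danchin \cite{Dan02} at subcritical regularity and by Fujii \cite{Fuj24} at critical regularity; see also \cite{DH16}. These works apply the Strichartz estimates for the constant-coefficient acoustic system and regard the nonlinear terms as sources. When $\alpha<\frac12$ the dissipation in \eqref{EA} recovers less than one derivative, so that argument loses regularity.

Our aim is a theory of \eqref{EA} without smallness, in the whole range $0<\alpha<1$. Put $h:=\rho-1$, $\kappa:=\frac{\gamma-1}2$, and
\[
a:=\frac{\rho^\kappa-1}{\kappa\e}\qquad\Big(a:=\frac{\log\rho}\e\ \text{ if }\gamma=1\Big).
\]
Then $h=H(\e a)$ with $H$ smooth near $0$, $H(0)=0$ and $H'(0)=1$. In particular $\|a\|_{H^s}\simeq\e^{-1}\|h\|_{H^s}$ when $|h|\le\frac12$. With $U:=(a,u)$ and $\cL U:=(\nabla\cdot u,\nabla a)$, system \eqref{EA} becomes
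\begin{equation}\label{sym}
\pa_tU+u\cdot\nabla U+(\e^{-1}+\kappa a)\cL U+(0,\Lambda^{2\alpha}u)=-(0,\cC(u,h)).
\end{equation}
We denote by $\PP$ the Leray projection and set $\QQ:=I-\PP$.

Two norms are needed to state the results. Let $\Delta_j$ be the homogeneous Littlewood--Paley projections, and write $f_j:=\Delta_jf$ and $\|\cdot\|_r:=\|\cdot\|_{L^r}$. Fix exponents $p$ and $q$ with
\begin{equation}\label{pq}
\alpha<\frac dp<\min\{1,2\alpha\},\qquad
q=4\ \text{ if }d=2,\quad 2<q<\infty\ \text{ if }d=3,\quad q=2\ \text{ if }d\ge4,
\end{equation}
and set
\[
\sigma:=\frac dp-\alpha,\qquad\theta:=\frac1{(2-\alpha)q},\qquad s_0:=s_*-\theta(1-2\alpha).
\]
The effective Mach number at frequency $2^j$ is $m_j:=\e2^{j(2\alpha-1)}$. We put
\[
\mb_j:=\max\{1,m_j\},\quad\lambda_j:=\max\{1,2^{j(1-\alpha)}\},\quad
g_j:=\min\{1,\,m_j^{1/(2-\alpha)},\,m_j\lambda_j\}^{1/q},\quad
\omega_j:=g_j\lambda_j2^{j(\frac d2-\alpha)},
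\]
and define
\[
\|U\|_{X_\e}:=\sum_{j\in\mathbb Z}\omega_j\big(\mb_j\|a_j\|_2+\|u_j\|_2\big),\qquad
\|z\|_Y:=\Big(\sum_{j\in\mathbb Z}\lambda_j^22^{2j\sigma}\|z_j\|_p^2\Big)^{1/2}.
\]
Thus $Y=\dot B^\sigma_{p,2}\cap\dot B^{\frac dp+1-2\alpha}_{p,2}$ has critical regularity, and $H^{s_*}\subset Y$. The factor $g_j$ is the gain due to dispersion, and it makes $X_\e$ a weak norm:
\begin{equation}\label{Xbound}
\|U\|_{X_\e}\lesssim\min\Big\{\e^\theta\|U\|_{B^{s_0}_{2,1}},\ \e^{1/q}\|U\|_{B^{s_*+\alpha/q}_{2,1}}\Big\}+\e\|a\|_{B^{d/2}_{2,1}} .
\end{equation}
Indeed, $g_j\mb_j\le g_j+m_j$. For $j\ge0$ we have $g_j\le\min\{m_j^\theta,(\e2^{j\alpha})^{1/q}\}$, and the low frequencies are covered by $\sum_{j<0}2^{j(\frac d2-\alpha)}(m_j^{1/q}+m_j)\lesssim\e^{1/q}$.

Let $s_1:=\min\{s_0,s_*\}$. For fixed $\e$ one has $L^2\cap X_\e=B^{\max\{s_1,d/2\}}_{2,1}\times B^{s_1}_{2,1}$. A \emph{strong solution} of \eqref{EA} on $[0,T)$ is a solution with $U\in C([0,T);L^2\cap X_\e)$ and $u\in L^1_{\rm loc}([0,T);B^{s_1+2\alpha}_{2,1})$, whose density is bounded away from zero on compact time intervals. A distributional solution $v\in L^\infty(0,T;L^2)$ of \eqref{NS} is \emph{regular} on $[0,T)$ if
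\[
\|v\|_{Y_T}:=\|v\|_{L^\infty(0,T;Y)}+\|\Lambda^\alpha v\|_{L^2(0,T;Y)}<\infty .
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$, $0<\alpha<1$, $\gamma\ge1$ and $0<T\le\infty$. Let $v$ be a regular solution of \eqref{NS} on $[0,T)$ with datum $v_0$. There are $\eta,C>0$, depending on $v$ but not on $\e$, with the following property. If $0<\e\le1$, $U_0=(a_0,u_0)\in L^2$, and
\begin{equation}\label{small}
\eta_1:=\|U_0\|_{X_\e}+\|\PP u_0-v_0\|_Y\le\eta,
\end{equation}
then \eqref{EA} has a unique strong solution on $[0,T)$. It satisfies $\frac12\le\rho\le\frac32$ and
\begin{align}
\|U\|_{L^\infty(0,T;X_\e)}+\|(a,\QQ u)\|_{L^2(0,T;L^\infty)}+\|\nabla\QQ u\|_{L^1(0,T;L^\infty)}&\le C\|U_0\|_{X_\e},\label{est1}\\
\|\PP u-v\|_{L^\infty(0,T;\dot B^\sigma_{p,2})}+\|\PP u-v\|_{L^2(0,T;\dot B^{d/p}_{p,2})}&\le C\eta_1 .\label{est2}
\end{align}
Moreover, $\|\PP u-v\|_{Y_T}\to0$ as $\eta_1\to0$, uniformly in $\e$.
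\end{theorem}

\begin{remark}
By dominated convergence, $\|U_0\|_{X_\e}\to0$ as $\e\to0$ for every fixed $U_0\in B^{\max\{s_1,d/2\}}_{2,1}\times B^{s_1}_{2,1}$. Hence \eqref{small} does not restrict the size of the data. For $\alpha\ge\frac12$ this is the critical space $B^{d/2}_{2,1}\times B^{s_*}_{2,1}$. For $\alpha<\frac12$ it is strictly larger than the critical space, since $s_1=s_0<s_*$.
\end{remark}

In the low-order regime the estimate of \cite[Theorem 1.1]{CJ26} extends as follows.

\begin{theorem}\label{thm:sob}
Let $d\ge2$, $0<\alpha\le\frac12$, $\gamma\ge1$ and $s>s_0$. There are $\eta_0,C>0$, independent of $\e\in(0,1]$, such that if
\[
\e^\theta\|U_0\|_{H^s}+\|\PP u_0\|_Y\le\eta_0,
\]
then \eqref{EA} has a unique global strong solution, and
\begin{equation}\label{sob}
\sup_{t\ge0}\|U(t)\|_{H^s}^2+\int_0^\infty\big(\|\nabla a\|_{H^{s+\alpha-1}}^2+\|\Lambda^\alpha u\|_{H^s}^2\big)\dt\le C\|U_0\|_{H^s}^2 .
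\end{equation}
In particular, for $\alpha<\frac12$ this applies to all small data in $H^{s_*}$.
\end{theorem}

We next state the consequences for the low Mach number limit.

\begin{theorem}\label{thm:mach}
Let $d\ge2$, $0<\alpha<1$ and $\gamma\ge1$. Every divergence-free $v_0\in L^2\cap Y$ generates a regular solution of \eqref{NS} on some interval $[0,T)$. One can take $T=\infty$ if $d=2$ or if $\|v_0\|_Y$ is small.

Let $v$ be any regular solution on $[0,T)$, $T\le\infty$, with datum $v_0$. Let $s\ge s_*$ and $s>\frac d2$, and suppose that
\[
\eta_\e:=\e^\theta\|U_0^\e\|_{H^s}+\|\PP u_0^\e-v_0\|_Y\to0\qquad\text{as }\e\to0 .
\]
Then for all small $\e$ the solution of \eqref{EA} with datum $U_0^\e$ exists on $[0,T)$. The left-hand sides of \eqref{est1} and \eqref{est2} are $O(\eta_\e)$, and $\|\PP u^\e-v\|_{Y_T}\to0$. If also $s>s_*+\frac\alpha q$, the same holds with $\theta$ replaced by $\frac1q$.
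\end{theorem}

Thus in the plane every datum in such an $H^s$ has a global solution once $\e$ is small. If the data are smoother, their acoustic part may be as large as $o(\e^{-1/4})$. Our last result shows that both this exponent and the index $s_*$ are optimal.

\begin{theorem}\label{thm:opt}
Let $d\ge2$ and $\gamma\ge1$.

\textup{(i)} Let $0<\alpha<\frac12$, $\frac d2<s<s_*$ and $0<\e\le1$. For every $\eta>0$ there is a divergence-free $u_0\in C_c^\infty$ with $\|u_0\|_{H^s}\le\eta$ such that no solution of \eqref{EA} with datum $(\rho_0,u_0)=(1,u_0)$ satisfies
\[
h\in L^\infty(0,\eta;H^s),\qquad\tfrac12\le\rho\le\tfrac32,\qquad\|u\|_{L^\infty(0,\eta;H^s)}\le\eta^{-1}.
\]

\textup{(ii)} Let $0<\alpha<1$. There are $c_0>0$ and, for all small $\e$, data $U_0^\e$ with
\[
\PP u_0^\e=0,\qquad\|U_0^\e\|_{H^s}\le C_s\,\e^{-\min\{\frac12,\frac{d-1}4\}}\quad\text{for every }s\ge0,
\]
such that any strong solution on $[0,1)$ with $\frac12\le\rho^\e\le\frac32$ satisfies $\|U^\e\|_{L^2(0,1;L^\infty)}\ge c_0$.
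\end{theorem}

\begin{remark}
For $\alpha<\frac12$ and $s>\frac d2$, Theorems \ref{thm:sob} and \ref{thm:opt}\textup{(i)} show that \cite[Theorem 1.1]{CJ26} holds if and only if $s\ge s_*$. If $\PP u_0^\e=0$ and $\|U_0^\e\|_{H^s}=o(\e^{-1/q})$ for a large $s$, Theorem \ref{thm:mach} gives $U^\e\to0$ in $L^2(0,1;L^\infty)$. By Theorem \ref{thm:opt}\textup{(ii)}, the exponent $\frac1q$ in this statement is optimal for $d\ne3$, and optimal up to the endpoint for $d=3$. We do not claim that the index $s_0$ for the acoustic part is optimal, nor that the solutions in Theorem \ref{thm:opt} blow up.
\end{remark}

The proof has three parts. First, the $X_\e$ norm obeys a linear estimate as long as certain $L^\infty$-based norms are bounded. The dyadic energy method used here is due to Danchin \cite{Dan00}. Our energy involves $u+\e\nabla\Lambda^{2\alpha-2}a$, a linear analogue of the Bresch--Desjardins velocity \cite{BD03} and of the quantity $\pa_xu-\Lambda^{2\alpha}\rho$ of \cite{DKRT18,ST17}. Second, we prove a Strichartz estimate for the acoustic system with its variable coefficients, by freezing them on short time intervals. The use of frequency-dependent time intervals goes back to Bahouri and Chemin \cite{BC99} and Tataru \cite{Tat00}. Third, the divergence-free part is measured in $L^p$, as in \cite{DH16,Fuj24}. In the range \eqref{pq} it is insensitive to the size of the acoustic energy.

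Section \ref{sec:energy} contains the energy estimates, and Section \ref{sec:comp} the estimates for the two components. Theorems \ref{thm:main} and \ref{thm:sob} are proved in Section \ref{sec:global}, Theorem \ref{thm:mach} in Section \ref{sec:limit}, and Theorem \ref{thm:opt} in Section \ref{sec:opt}.

\section{Uniform energy estimates}\label{sec:energy}

This section gives a weighted energy estimate that is linear in the data. The symbol of $\Delta_j$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$, which we call the $j$-th annulus. We write $\widetilde\Delta_j:=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, $f_{<j}:=\sum_{k<j}f_k$, and
\[
[f]_k:=\sum_{l\le k+6}2^l\|f_l\|_\infty .
\]
Fix an integer $\ell\ge d+10$, with $\ell\ge s$ in the proof of Theorem \ref{thm:sob}. A \emph{smooth solution} is one in $L^\infty(0,T;H^\ell)\cap C([0,T];H^{\ell-1})$. Constants may depend on $d,\alpha,\gamma,p,q,\ell$, but not on $\e$ or $T$. The letter $c_0$ denotes small positive constants.

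A positive sequence $\beta$ has \emph{slope in} $[r_1,r_2]$ if $2^{r_1}\le\beta_{j+1}/\beta_j\le2^{r_2}$ for all $j$. It is \emph{admissible} if both $\beta$ and $\beta\mb$ have slope in $[\min\{\alpha,1-\alpha\},\ell+1]$. Since $g_j=1$ when $m_j\ge1$, both $g$ and $g\mb$ have slope in $[-(1-2\alpha)_+,1]$. Hence $\omega$ is admissible. So are $2^j$ and, for $1\le s\le\ell$, the weight
\begin{equation}\label{betas}
\beta^{(s)}_j:=2^{j(1-\alpha)}\quad(j<0),\qquad\beta^{(s)}_j:=2^{js}\quad(j\ge0).
\end{equation}

Let $\delta>0$ be a small constant, to be fixed below, and define
\begin{gather*}
e_j:=\|u_j\|_2+\mb_j\|a_j\|_2,\qquad D_j:=2^{2j\alpha}\big(\|u_j\|_2+\mb_j^{-1}\|a_j\|_2\big),\qquad\mu_j:=2^{2j\alpha}\mb_j^{-2},\\
\Theta^2:=\sum_k2^{2k(1-\alpha)}\|U_k\|_\infty^2,\qquad V:=\delta^{-1}\Theta^2+\sum_{m_k>1}2^k\|u_k\|_\infty,\qquad N_j:=Ve_j+\delta D_j .
\end{gather*}
Note that $\mu_je_j\le D_j$ and $2^{2j\alpha}\|U_j\|_2^2\le e_jD_j$. With $b^j:=u_{<j-4}$ and $c^j:=\kappa a_{<j-4}$, we define $F^j$ and $G^j$ by
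\begin{equation}\label{loc}
\pa_tU_j+b^j\cdot\nabla U_j+(\e^{-1}+c^j)\cL U_j+(0,\Lambda^{2\alpha}u_j)=(F^j,G^j).
\end{equation}
Finally, we set
\[
Q_j:=\e^{-1}\mb_j[u]_j\|h_j\|_2,\qquad R_j:=\mb_j\|F^j\|_2+\|G^j\|_2+Q_j,\qquad
\cE_j:=\sup_{[0,T]}e_j+\int_0^T(D_j+N_j+R_j)\dt .
\]

\begin{proposition}\label{prop:energy}
There is $\delta>0$ with the following property. Let $U$ be a smooth solution of \eqref{sym} on $[0,T]$ with $\e\|a\|_\infty\le\delta$ and $\int_0^TV\dt\le M$. Then, for every admissible $\beta$ and $r\in\{1,2\}$,
\[
\|\beta_j\cE_j\|_{\ell^r}\le C_M\|\beta_je_j(0)\|_{\ell^r}.
\]
\end{proposition}

We take $\delta$ so small that $\frac12\le\rho\le\frac32$ and $\e|c^j|\le\frac12$. The physical energy balance then gives
\begin{equation}\label{phys}
\|U(t)\|_2^2+\int_0^t\|\Lambda^\alpha u\|_2^2\,\mathrm d\tau\lesssim\|U_0\|_2^2 .
\end{equation}

\subsection{Product and commutator estimates}

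We use the decomposition
\begin{equation}\label{Cdec}
\cC(f,g)=\sum_k\cC(f_k,g_{\le k+3})+\sum_k\cC(f_{<k-3},g_k).
\end{equation}
The operator $\Delta_j$ annihilates the $k$-th term of the first sum unless $k\ge j-5$, and that of the second sum unless $|k-j|\le2$.

\begin{lemma}\label{lem:prod}
Let $1<r<\infty$ and $\frac1r=\frac1{r_1}+\frac1{r_2}$.

\textup{(a)} For any first-order derivative $\pa$,
\[
\|\Delta_j(f\pa g)-f_{<j-4}\,\pa\Delta_jg\|_r\lesssim\sum_{k\ge j-7}[f]_k\|g_k\|_r+\sum_{|k-j|\le2}\|f_k\,\pa g_{<k-3}\|_r .
\]
The same holds when $\Delta_j$ is replaced on the left by an entry of $\PP\Delta_j$.

\textup{(b)} If $f$ and $g$ have spectrum in $|\xi|\le2^{k+4}$, then $\|\cC(f,g)\|_r\lesssim2^{2k\alpha}\|f\|_{r_1}\|g\|_{r_2}$. For arbitrary $f$ and $g$,
\[
\|\cC(f_{<k-3},g_k)\|_r\lesssim2^{k(2\alpha-1)}[f]_k\|g_k\|_r .
\]

\textup{(c)} If $a\in L^2$ and $\e\|a\|_\infty\le\delta$, then $\|h_j\|_2\lesssim\e\sum_k\min\{1,2^{(k-j)(\ell+4)}\}\|a_k\|_2$.
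\end{lemma}

\begin{proof}
For $\chi\in C_c^\infty$, the mean value theorem gives
\begin{equation}\label{comm}
\|[\chi(2^{-j}D),f]g\|_r\lesssim2^{-j}\|\nabla f\|_\infty\|g\|_r .
\end{equation}
The expression in (a) equals
\[
\sum_{|k-j|\le2}[\Delta_j,f_{<j-4}]\pa g_k+\sum_{k\ge j-4}\Delta_j(f_k\,\pa g_{\le k+6}).
\]
We apply \eqref{comm} to the first sum. In the second, the part $f_k\pa g_{<k-3}$ contributes only if $|k-j|\le2$. Each remaining term $f_k\pa g_l$, with $k-3\le l\le k+6$, is bounded by $C[f]_l\|g_l\|_r$.

The first bound in (b) holds because $|\xi|^{2\alpha}\chi(\xi)$ has an integrable kernel. In the second, $\Lambda^{2\alpha}$ acts only on functions with spectrum in an annulus of size $2^k$, so \eqref{comm} applies.

For (c), write $h=\sum_k\e a_k\int_0^1H'(\e a_{<k}+\tau\e a_k)\,\mathrm d\tau$. The derivatives of order $n$ of the $k$-th term are $O(\e2^{kn}\|a_k\|_2)$ in $L^2$. Take $n=0$ for $k\ge j$ and $n=\ell+4$ for $k<j$.
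\end{proof}

Part (c) gives $\|h\|_{\dot B^{d/2}_{2,1}}\lesssim\e\|a\|_{\dot B^{d/2}_{2,1}}$. Part (b) and \eqref{Cdec} give
\begin{equation}\label{CL2}
\|\cC(f,g)\|_2\lesssim\|f\|_{\dot B^{2\alpha}_{\infty,1}}\|g\|_2\qquad\text{if }\alpha\le\tfrac12 .
\end{equation}

\subsection{Energy estimate for one dyadic block}

\begin{lemma}\label{lem:block}
Let $U=(a,u)$ have spectrum in the $j$-th annulus and solve
\[
\pa_tU+b\cdot\nabla U+(\e^{-1}+c)\cL U+(0,\Lambda^{2\alpha}u)=(F,G),
\]
where $b$ and $c$ are Lipschitz in $x$ and $\e\|c\|_\infty\lesssim\delta$. Define $e$ and $D$ as $e_j$ and $D_j$, with $(a,u)$ in place of $(a_j,u_j)$. If $\delta$ is small, there is an absolutely continuous function $E\simeq e$ such that
\[
\ddt E+c_0D\lesssim S:=\|\nabla b\|_\infty e+\|\nabla c\|_\infty\|U\|_2+\mb_j\|F\|_2+\|G\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\cM:=\e\nabla\Lambda^{2\alpha-2}\widetilde\Delta_j$ and $y:=u+\cM a$. Since $\e^{-1}\cM\nabla\cdot u=-\Lambda^{2\alpha}\QQ u$, we have
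\[
\pa_ty+b\cdot\nabla y+(\e^{-1}+c)\nabla a+\Lambda^{2\alpha}\PP u=G+\cM F-\cM(c\nabla\cdot u)-[\cM,b\cdot\nabla]a .
\]
The $L^2$ operator norm of $\cM$ is $O(m_j)$, and $\|\cM a\|_2\simeq m_j\|a\|_2$. By \eqref{comm}, the last term is $O(m_j\|\nabla b\|_\infty\|a\|_2)$ in $L^2$. Put $E_0^2:=\|u\|_2^2+\|y\|_2^2+2\|a\|_2^2$, so that $E_0\simeq e$. Because $\cM a$ is a gradient and $\e^{-1}\langle\nabla a,\cM a\rangle=\|\Lambda^\alpha a\|_2^2$, we obtain
\[
\frac12\ddt E_0^2+\|\Lambda^\alpha U\|_2^2+\|\Lambda^\alpha\PP u\|_2^2
=2\int a\,u\cdot\nabla c\,\mathrm dx-\langle c\nabla a,\cM a\rangle-\langle y,\cM(c\nabla\cdot u)\rangle+O(eS).
\]
The first term on the right is $O(eS)$. The next two are bounded by
\[
C\delta2^{2j\alpha}\big(\|a\|_2^2+e\|u\|_2\big)\lesssim\delta eD .
\]
Since $\|\Lambda^\alpha U\|_2^2\gtrsim\mu_je^2$, it follows that
\[
\ddt E_0+c_0\mu_je\lesssim S+\delta D .
\]
If $m_j\le1$, then $D=\mu_je$ and we take $E=E_0$. If $m_j>1$, then $\e^{-1}2^j\|a\|_2\le\mu_je$, and the velocity equation alone gives
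\[
\ddt\|u\|_2+c_0\,2^{2j\alpha}\|u\|_2\lesssim\mu_je+S .
\]
Since $D\le2^{2j\alpha}\|u\|_2+\mu_je$, we take for $E$ the sum of $E_0$ and a small multiple of $\|u\|_2$. In both cases the term $\delta D$ is absorbed on the left.
\end{proof}

\subsection{Completion of the energy estimate}

The implicit constants in this subsection do not depend on $\delta$. If $m_l\le1$, Young's inequality gives
\[
2^l\|U_l\|_\infty\le\delta\mu_l+\delta^{-1}2^{2l(1-\alpha)}\|U_l\|_\infty^2 .
\]
If $m_l>1$, then $2^l\|a_l\|_\infty\lesssim\delta2^l/\e=\delta2^{2l\alpha}/\mb_l$. The sequences $\mu_l$ and $2^{2l\alpha}/\mb_l$ increase geometrically, and the second dominates the first. Hence
\[
[u]_k\lesssim V+\delta\mu_k,\qquad[a]_k\lesssim V+\delta2^{2k\alpha}\mb_k^{-1}.
\]
We also have $m_k[a]_k\lesssim m_k2^k\|a\|_\infty\le\delta2^{2k\alpha}$. Together these bounds give
\begin{equation}\label{key}
[u]_ke_k+[a]_k\|U_k\|_2+\mb_k[a]_k\|u_k\|_2\lesssim N_k .
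\end{equation}

Set $(\cK x)_j:=\sum_k\min\{1,2^{(k-j)(\ell+2)}\}x_k$. We have $\mu_j\le\mu_k$ for $k\ge j$, and $\mu_j\le4^{j-k}\mu_k$ for $k<j$. Thus Lemma \ref{lem:prod}(c) yields $Q_j\lesssim\mb_j\cK(N/\mb)_j$. By Lemma \ref{lem:prod}(a), (b) and \eqref{Cdec},
\begin{align*}
\|F^j\|_2&\lesssim\sum_{k\ge j-7}\big([u]_k\|a_k\|_2+[a]_k\|u_k\|_2\big),\\
\|G^j\|_2&\lesssim\sum_{k\ge j-7}\big([u]_k\|u_k\|_2+[a]_k\|a_k\|_2+\delta2^{2k\alpha}\|u_k\|_2\big)+\sum_{|k-j|\le2}Q_k .
\end{align*}
In view of \eqref{key} and Lemma \ref{lem:block}, there are functions $E_j\simeq e_j$ with
\begin{equation}\label{Ej}
\ddt E_j+c_0D_j\lesssim N_j+R_j\lesssim(\cK N)_j+\mb_j\cK(N/\mb)_j .
\end{equation}

For $\lambda\ge1$ let $\psi(t):=\exp(-\lambda\int_0^tV\,\mathrm d\tau)$ and
\[
x_j:=\sup_{[0,T]}\psi e_j+\int_0^T\psi\,(D_j+\lambda Ve_j)\dt .
\]
Multiplying \eqref{Ej} by $\psi$ and integrating, we find
\[
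x_j+\int_0^T\psi\,(N_j+R_j)\dt\lesssim e_j(0)+(\delta+\lambda^{-1})\big((\cK x)_j+\mb_j\cK(x/\mb)_j\big).
\]
If $\beta$ is admissible, both operators on the right are bounded for the norm $\|\beta_jx_j\|_{\ell^r}$, uniformly in $\e$. This norm is finite if we replace $\beta_j$ by the admissible weight $\min\{\beta_j,n2^j\}$, because the solution is smooth. We fix $\delta$ small and $\lambda$ large, absorb the last term, and let $n\to\infty$. Since $\psi\ge e^{-\lambda M}$, Proposition \ref{prop:energy} follows. \qed

\section{Uniform estimates for the acoustic and incompressible components}\label{sec:comp}

We now estimate the norms that enter $V$. Write $z:=\PP u$, $w:=\QQ u$ and $W:=(a,w)$. We use the notation $L^r_TB:=L^r(0,T;B)$, and define
\[
\cA(T):=\e\|a\|_{L^\infty_T\dot B^{d/2}_{2,1}}+\sum_j\lambda_j\big(\|W_j\|_{L^2_TL^\infty}+2^{j\alpha}\|w_j\|_{L^1_TL^\infty}\big)+\sum_{m_j>1}2^j\|u_j\|_{L^1_TL^\infty}.
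\]
Fix $\delta_1\in(0,1]$ such that $\cA(T)\le\delta_1$ implies $\e\|a\|_\infty\le\delta/2$. For a weight $\beta$, put
\[
\|f\|_\beta:=\big\|\beta_j\|f_j\|_p\big\|_{\ell^2},\qquad
\|f\|_{\beta,T}:=\sup_{[0,T]}\|f\|_\beta+\Big(\int_0^T\|\Lambda^\alpha f\|_\beta^2\dt\Big)^{1/2}.
\]
The norm of $Y$ corresponds to $\varpi_j:=\lambda_j2^{j\sigma}$. This weight has slope in $[\sigma,\bar\sigma]$, where $\bar\sigma:=\sigma+1-\alpha$. By \eqref{pq}, $0<\sigma<\bar\sigma<1$.

\begin{proposition}\label{prop:comp}
Let $U$ be a smooth solution of \eqref{sym} on $[0,T]$, and let $v$ be a regular solution of \eqref{NS} on $[0,T)$. Assume that $\cA(T)\le\delta_1$ and $\|z\|_{Y_T}+\|v\|_{Y_T}\le M$, and put $\cN:=\|U_0\|_{X_\e}$. Then $\int_0^TV\dt\le C_M$ and
\begin{equation}\label{A}
\sum_j\omega_j\cE_j+\cA(T)\le C_M\cN .
\end{equation}
For every weight $\beta\le\varpi$ with slope in $[\sigma,\frac{1+\bar\sigma}2]$,
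\begin{equation}\label{tail}
\|z\|_{\beta,T}\le C_M(\|z_0\|_\beta+\cN),\qquad\|v\|_{\beta,T}\le C_M\|v_0\|_\beta .
\end{equation}
For the weight $\beta_j=2^{j\sigma}$,
\begin{equation}\label{diff}
\|z-v\|_{\beta,T}\le C_M(\|z_0-v_0\|_\beta+\cN).
\end{equation}
\end{proposition}

\subsection{A Strichartz estimate with rough coefficients}

Let $\sQ_j(a,u):=\widetilde\Delta_j(a,\QQ u)$. For $q$ as in \eqref{pq}, the Strichartz estimate for the wave equation \cite{KT98} states that
\[
\|\widetilde\Delta_0e^{\pm it\Lambda}f\|_{L^q(\R;L^\infty)}\lesssim\|f\|_2 .
\]
Suppose that $\pa_tZ+b(t)\cdot\nabla Z+(\e^{-1}+c(t))\cL Z=F$ on $I=[t_0,t_1]$, with coefficients independent of $x$ and $\e|c|\le\frac12$. A translation removes $b$. In the time variable $\int(\e^{-1}+c)\dt$, the acoustic part of $Z$ is a combination of two half-waves. Scaling and Duhamel's formula therefore give
\begin{equation}\label{str}
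\|\sQ_jZ\|_{L^q(I;L^\infty)}\lesssim(\e2^{-j})^{1/q}2^{jd/2}\big(\|Z(t_0)\|_2+\|F\|_{L^1(I;L^2)}\big).
\end{equation}

\begin{lemma}\label{lem:disp}
Let $m_j\le1$ and $|I|\le2^{-2j\alpha}$. Let $Z$ have spectrum in the $j$-th annulus and solve
\[
\pa_tZ+b\cdot\nabla Z+(\e^{-1}+c)\cL Z=F\qquad\text{on }I\times\R^d .
\]
Assume that $b$ and $c$ have spectrum in $|\xi|\le2^j$, that $\e|c|\le\frac12$, and that $\int_I\|(b,c)\|_{C^{1-\alpha}}\dt\le M2^{-j\alpha}$. Then
\[
\|\sQ_jZ\|_{L^q(I;L^\infty)}\le C_M\,g_j2^{j(\frac d2-\frac{2\alpha}q)}A,\qquad A:=\|Z\|_{L^\infty(I;L^2)}+\|F\|_{L^1(I;L^2)} .
\]
\end{lemma}

\begin{proof}
Suppose that $I$ is divided into $K$ intervals $I'$, on each of which
\begin{equation}\label{sub}
\|\sQ_jZ\|_{L^q(I';L^\infty)}\lesssim(\e2^{-j})^{1/q}2^{jd/2}A .
\end{equation}
We sum the $q$-th powers and use $\e2^{-j}=m_j2^{-2j\alpha}$. This gives the asserted bound with $(Km_j)^{1/q}$ in place of $g_j$. It is therefore enough to find one such partition with $K\le C_M\lambda_j$, and another with $K\le C_Mm_j^{-(1-\alpha)/(2-\alpha)}$.

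For the first, we require $2^j\int_{I'}\|(b,c)\|_\infty\dt\le1$. Then \eqref{sub} follows from \eqref{str}, with $b\cdot\nabla Z+c\cL Z$ regarded as a source.

For the second, put $n:=m_j^{-1/(2-\alpha)}\ge1$ and $R:=n2^{-j}$. We require
\begin{equation}\label{part}
|I'|\le\e R,\qquad2^jR^{1-\alpha}\int_{I'}\|(b,c)\|_{C^{1-\alpha}}\dt\le1 .
\end{equation}
This can be achieved with $K\lesssim1+(m_jn)^{-1}+Mn^{1-\alpha}\le C_Mn^{1-\alpha}$, as desired.

It remains to prove \eqref{sub} under \eqref{part}. Bernstein's inequality gives $\|\nabla b\|_\infty\lesssim2^{j\alpha}\|b\|_{C^{1-\alpha}}$. Hence $\int_{I'}\|\nabla b\|_\infty\dt\lesssim1$, and the flow of $b$ on $I'$ is bi-Lipschitz with a fixed constant. Let $x_i(t)$, $i\in\mathbb Z^d$, be the trajectory that starts from $Ri$. For a fixed constant $C_1$, the balls $B(x_i(t),C_1R)$ cover $\R^d$, and the concentric balls $B_i(t)$ of radius $3C_1R$ have bounded overlap.

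Choose $\chi\in C_c^\infty(B(0,3))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,2)$. Put
\[
\chi_i:=\chi\Big(\frac{x-x_i(t)}{C_1R}\Big),\qquad b_i(t):=b(t,x_i(t)),\qquad c_i(t):=c(t,x_i(t)).
\]
Then $(\pa_t+b_i\cdot\nabla)\chi_i=0$, and so $(\pa_t+b_i\cdot\nabla+(\e^{-1}+c_i)\cL)(\chi_iZ)=F_i$, where
\[
F_i:=\chi_iF-\chi_i(b-b_i)\cdot\nabla Z-\chi_i(c-c_i)\cL Z+(\e^{-1}+c_i)[\cL,\chi_i]Z .
\]
On $B_i$ we have $|b-b_i|+|c-c_i|\lesssim R^{1-\alpha}\|(b,c)\|_{C^{1-\alpha}}$. By bounded overlap,
\[
\Big(\sum_i\|F_i\|_2^2\Big)^{1/2}\lesssim\|F\|_2+\Big(2^jR^{1-\alpha}\|(b,c)\|_{C^{1-\alpha}}+\frac1{\e R}\Big)\|Z\|_2 .
\]
By \eqref{part}, the integral of the right-hand side over $I'$ is $O(A)$. We apply \eqref{str} to each $\chi_iZ$ and use $q\ge2$ and Minkowski's inequality to get
\[
\Big\|\sup_i\|\sQ_j(\chi_iZ)\|_\infty\Big\|_{L^q(I')}\le\Big(\sum_i\|\sQ_j(\chi_iZ)\|_{L^q(I';L^\infty)}^2\Big)^{1/2}\lesssim(\e2^{-j})^{1/q}2^{jd/2}A .
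\]
Finally, the kernel of $\sQ_j$ decays rapidly at scale $2^{-j}$. For $x\in B(x_i(t),C_1R)$ this gives
\[
|\sQ_j((1-\chi_i)Z)(x)|\lesssim n^{-1}2^{jd/2}\|Z\|_2 .
\]
Since $|I'|^{1/q}n^{-1}\le(\e2^{-j})^{1/q}$, estimate \eqref{sub} follows.
\end{proof}

\subsection{The acoustic component}

We prove \eqref{A}. Bernstein's inequality and the hypotheses give $\|\Theta\|_{L^2(0,T)}\lesssim M+1$. Hence $\int_0^TV\dt\le C_M$, and Proposition \ref{prop:energy} yields $\sum_j\omega_j\cE_j\le C_M\cN$.

Let $m_j\le1$. Divide $[0,T]$ into consecutive intervals $I_0,I_1,\dots$ of length $2^{-2j\alpha}$, the last one possibly shorter. We have $\|z_{<j-4}\|_\infty\lesssim2^{j\alpha}\|z\|_Y$, and therefore
\[
\|(b^j,c^j)\|_{C^{1-\alpha}}\lesssim\Theta+\sum_k\|W_k\|_\infty+2^{j\alpha}M .
\]
The integral of this quantity over $I_n$ is at most $C_M2^{-j\alpha}$. Thus Lemma \ref{lem:disp} applies to \eqref{loc} on each $I_n$, with source $(F^j,G^j-\Lambda^{2\alpha}u_j)$. Here $D_j=2^{2j\alpha}e_j$, so \eqref{Ej} gives, for $n\ge1$,
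\[
\sup_{I_n}E_j\lesssim2^{2j\alpha}\int_{I_{n-1}}E_j\dt+\int_{I_{n-1}\cup I_n}(N_j+R_j)\dt\lesssim\int_{I_{n-1}\cup I_n}(D_j+N_j+R_j)\dt .
\]
Consequently, the sum over $n$ of the quantities $A$ in Lemma \ref{lem:disp} is $O(\cE_j)$. H\"older's inequality on each $I_n$ now gives
\begin{equation}\label{Wj}
\|W_j\|_{L^r_TL^\infty}\le C_M\,g_j2^{j(\frac d2-\frac{2\alpha}r)}\cE_j,\qquad r=1,2 .
\end{equation}

If $m_j>1$, then $g_j=1$, and Bernstein's inequality suffices:
\[
\|u_j\|_{L^1_TL^\infty}\lesssim2^{j(\frac d2-2\alpha)}\cE_j,\qquad\|U_j\|_{L^2_TL^\infty}\lesssim2^{j(\frac d2-\alpha)}\cE_j .
\]
The same bounds hold for $w_j$ and $W_j$. Lastly, $m_j\le g_j\mb_j$ implies $\e2^{jd/2}\le\omega_j\mb_j$. Summing over $j$, we obtain $\cA(T)\le C_M\sum_j\omega_j\cE_j$. This proves \eqref{A}.

\subsection{The incompressible component}

Set $\cT(u,\zeta):=\PP\sum_{l=1}^du^l(\pa_l\zeta-\nabla\zeta^l)$, where superscripts denote components. Since $w$ is a gradient, $\PP(u\cdot\nabla u)=\cT(u,z)$. Hence
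\begin{equation}\label{zeq}
\pa_tz+\cT(u,z)+\Lambda^{2\alpha}z=-\PP\cC(u,h).
\end{equation}

We first treat the right-hand side. Write $\PP\cC(u,h)=S^1+S^2$, with $S^1:=\PP\sum_k\cC(z_k,h_{\le k+3})$. We claim that
\begin{equation}\label{S}
\|\Lambda^{-\alpha}S^1\|_{L^2_TY}+\|S^2\|_{L^1_TY}\le C_M\cN .
\end{equation}
Let $\mathsf h:=\|h\|_{L^\infty_T\dot B^{d/2}_{2,1}}$, so that $\mathsf h\lesssim\cA(T)$. For $k\ge j-5$,
\[
\|\Delta_j\cC(z_k,h_{\le k+3})\|_p\lesssim\mathsf h\,2^{(j-k)d/p}2^{2k\alpha}\|z_k\|_p .
\]
When $k\le j+6$, this is Lemma \ref{lem:prod}(b). When $k>j+6$, only the blocks $h_l$ with $|l-k|\le3$ contribute, and we use that lemma with $r=p/2$ followed by Bernstein's inequality. Since $d/p>\alpha$, summation gives $\|\Lambda^{-\alpha}S^1\|_Y\lesssim\mathsf h\|\Lambda^\alpha z\|_Y$.

By \eqref{Cdec}, $S^2$ is the sum of the terms $\PP\cC(w_k,h_{\le k+3})$ and $\PP\cC(u_{<k-3},h_k)$. Write $w_k=\nabla\varphi$, with $\|\varphi\|_\infty\lesssim2^{-k}\|w_k\|_\infty$. The identity $\nabla\cC(\varphi,g)=\cC(\nabla\varphi,g)+\cC(\varphi,\nabla g)$ shows that
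\[
\PP\cC(w_k,h_{\le k+3})=-\PP\cC(\varphi,\nabla h_{\le k+3}).
\]
Since $d/p<1$, we have $\|\nabla h_{\le k+3}\|_p\lesssim2^{k(1-d/p)}\mathsf h$. Lemma \ref{lem:prod}(b), Bernstein's inequality and $m_k\le g_k\mb_k$ then give
\[
\varpi_k\|\PP\cC(w_k,h_{\le k+3})\|_p\lesssim\mathsf h\,\lambda_k2^{k\alpha}\|w_k\|_\infty,\qquad
\varpi_k\|\PP\cC(u_{<k-3},h_k)\|_p\lesssim\omega_kQ_k .
\]
These terms have spectrum in $|\xi|\le2^{k+5}$, and $\varpi$ has positive slope. Summing over $k$ and using \eqref{A}, we obtain \eqref{S}.

Next we recall the fractional Bernstein inequality \cite{CMZ07,Li13}. For a vector field $f$ with spectrum in the $j$-th annulus,
\begin{equation}\label{bern}
\int|f|^{p-2}f\cdot\Lambda^{2\alpha}f\,\mathrm dx\ge c_0\,2^{2j\alpha}\|f\|_p^p .
\end{equation}
Here is a short proof along the lines of \cite{Li13}, for $j=0$. Choose a nonzero even Schwartz function $\psi$ with $0\le\psi\le\phi$ and with spectrum in $|\xi|\le\frac14$. Then $\psi*f=0$, and so
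\[
\Lambda^{2\alpha}f=\|\psi\|_1f+\int(\phi-\psi)(y)\big(f-f(\cdot-y)\big)\,\mathrm dy .
\]
By the convexity of $|\cdot|^p$, the last term makes a nonnegative contribution to \eqref{bern}.

Define
\[
\Gamma_1:=\|z\|_{\dot B^{\sigma+1}_{p,2}}+\|v\|_{\dot B^{\sigma+1}_{p,2}},\qquad\Gamma_2:=\sum_k2^k\|w_k\|_\infty,\qquad\Gamma_3:=\sum_k\|w_k\|_\infty .
\]
Then
\[
\|\Gamma_1\|_{L^2(0,T)}\lesssim M,\qquad\|\Gamma_2\|_{L^1(0,T)}+\|\Gamma_3\|_{L^2(0,T)}\lesssim\cA(T),\qquad[z]_k+[v]_k\lesssim2^{k\alpha}\Gamma_1 .
\]
Suppose that $\zeta$ is divergence-free and solves $\pa_t\zeta+\cT(u,\zeta)+\Lambda^{2\alpha}\zeta=S$, and put $x_j:=\|\zeta_j\|_p$. We apply Lemma \ref{lem:prod}(a) with $\PP\Delta_j$. Since $\PP\nabla=0$ and $\PP\zeta=\zeta$, the principal part of $\Delta_j\cT(u,\zeta)$ is $u_{<j-4}\cdot\nabla\zeta_j$. An $L^p$ energy estimate and \eqref{bern} yield
\begin{equation}\label{xj}
\begin{aligned}
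\ddt x_j+c_0\,2^{2j\alpha}x_j&\lesssim\sum_{k\ge j-7}(2^{k\alpha}\Gamma_1+\Gamma_2)x_k+\Gamma_2\sum_{k\le j}2^{k-j}x_k\\
&\quad+\sum_{|k-j|\le2}\|z_k\|_p\|\nabla\zeta_{<k-3}\|_\infty+\|\Delta_jS\|_p .
\end{aligned}
\end{equation}
We multiply by $\beta_j^2x_j$ and sum over $j$. Write $\cZ:=\|\zeta\|_\beta$ and $\cZ_1:=\|\Lambda^\alpha\zeta\|_\beta$. The slope of $\beta$ lies in a compact subset of $(0,1)$, so the first line of \eqref{xj} contributes $O(\Gamma_1\cZ\cZ_1+\Gamma_2\cZ^2)$.

If $\zeta=z$, the first sum in the second line is dominated by the first sum in the first line. Thus
\[
\ddt\cZ^2+c_0\cZ_1^2\lesssim(\Gamma_1^2+\Gamma_2)\cZ^2+\|\Lambda^{-\alpha}S^1\|_Y^2+\cZ\|S^2\|_Y .
\]
Gr\"onwall's lemma and \eqref{S} give the first bound in \eqref{tail}. The second is the case $u=z=v$, $h=0$.

Finally, let $\zeta=z-v$ and $\beta_j=2^{j\sigma}$. Now
\[
S=-S^1-S^2-\cT(\zeta,v)-\cT(w,v).
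\]
For $y=\zeta$ or $y=w$, Bony's decomposition gives
\[
\|\Delta_j\cT(y,v)\|_p\lesssim\sum_{|k-j|\le2}2^k\|v_k\|_p\|y_{<k-3}\|_\infty+\sum_{k\ge j-5}\big\||y_k|\,|\nabla v_{\le k+3}|\big\|_p .
\]
We have $\|\zeta_{<k-3}\|_\infty\lesssim2^{k\alpha}\cZ$. Hence the first sum with $y=\zeta$, and the sum in the second line of \eqref{xj}, each contribute at most
\[
C\cZ\sum_j\big(2^{j(\sigma+\alpha)}x_j\big)\sum_{|k-j|\le2}2^{k(\sigma+1)}\|(z_k,v_k)\|_p\lesssim\Gamma_1\cZ\cZ_1 .
\]
The $k$-th term of the second sum with $y=\zeta$ is $O(2^{k\alpha}\Gamma_1x_k)$, which has already been treated. For $y=w$, the first sum contributes $O(\Gamma_3\Gamma_1\cZ)$. The $k$-th term of the second sum is $O(\Gamma_2\sum_{l\le k+3}2^{l-k}\|v_l\|_p)$, so that sum contributes $O(\Gamma_2\|v\|_\beta\cZ)$. Altogether,
\[
\ddt\cZ^2+c_0\cZ_1^2\lesssim(\Gamma_1^2+\Gamma_2)\cZ^2+\|\Lambda^{-\alpha}S^1\|_Y^2+\cZ\big(\|S^2\|_Y+\Gamma_1\Gamma_3+M\Gamma_2\big).
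\]
The last bracket has time integral at most $C_M\cN$. This proves \eqref{diff} and completes the proof of Proposition \ref{prop:comp}. \qed

\section{Global well-posedness}\label{sec:global}

We first construct smooth local solutions and prove uniqueness of strong solutions. A continuity argument then gives Theorems \ref{thm:main} and \ref{thm:sob}.

\subsection{Local existence}

\begin{lemma}\label{lem:local}
Let $U_0\in H^\ell$ and $\e\|a_0\|_\infty\le\delta/2$. Then \eqref{sym} has a smooth solution with $\e\|a\|_\infty\le\delta$ on a time interval whose length depends only on $\e$ and on an upper bound for $\|U_0\|_{H^\ell}$.
\end{lemma}

\begin{proof}
As long as $\e\|a\|_\infty\le\delta$, Lemma \ref{lem:prod}(b), (c) and \eqref{Cdec} give
\[
\|\cC(u,h)\|_{H^{\ell-\alpha}}\lesssim\delta\|u\|_{H^{\ell+\alpha}}+\|u\|_{W^{1,\infty}}\|a\|_{H^\ell}.
\]
The first-order part of \eqref{sym} is symmetric. After decreasing $\delta$ if necessary, the usual $H^\ell$ energy estimate therefore gives
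\[
\ddt\|U\|_{H^\ell}^2+\|\Lambda^\alpha u\|_{H^\ell}^2\lesssim(1+\|U\|_{H^\ell})^4 .
\]
Moreover, $\|\pa_ta\|_\infty\le C_\e(1+\|U\|_{H^\ell})^2$, so the bound on $\e\|a\|_\infty$ persists for a controlled time. Both inequalities hold uniformly for the Friedrichs approximations obtained by projecting \eqref{sym} onto $|\xi|\le n$. The solution is obtained by compactness.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:uniq}
There is $\delta_2>0$ with the following property. Let $\widetilde U=(\tilde a,\tilde u)$ be a strong solution with $\e\|\tilde a\|_{L^\infty_T\dot B^{d/2}_{2,1}}\le\delta_2$, $\nabla\QQ\tilde u\in L^1_TL^\infty$ and $\|\PP\tilde u\|_{Y_T}<\infty$. Then every strong solution $U$ with the same datum coincides with $\widetilde U$.
\end{lemma}

We denote differences by a bar, for instance $\bar u:=u-\tilde u$ and $\bar h:=\rho-\tilde\rho$.

\subsubsection{The regime $\alpha\le\frac12$}

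We use the relative energy, as in \cite[Lemma 4.1]{CJ26}. Let $\Pi''(\rho)=P'(\rho)/\rho$, write $f(\rho|\tilde\rho):=f(\rho)-f(\tilde\rho)-f'(\tilde\rho)(\rho-\tilde\rho)$, and set
\[
\cH:=\int\Big(\frac12\rho|\bar u|^2+\frac1{\e^2}\Pi(\rho|\tilde\rho)\Big)\mathrm dx .
\]
For use in Section \ref{sec:opt}, we allow the alignment force to carry a factor $\nu>0$, and the velocity equation for $\tilde u$ to contain an additional force $r$. Then
\begin{equation}\label{rel}
\begin{aligned}
&\ddt\cH+\frac\nu2\iint\phi(x-y)\rho(x)\rho(y)|\bar u(x)-\bar u(y)|^2\,\mathrm dx\,\mathrm dy\\
&\qquad=-\int\Big(\rho\,\bar u\otimes\bar u:\nabla\tilde u+\frac1{\e^2}P(\rho|\tilde\rho)\nabla\cdot\tilde u+\rho\,\bar u\cdot\big(\nu\,\cC(\tilde u,\bar h)+r\big)\Big)\mathrm dx .
\end{aligned}
\end{equation}
This identity is valid whenever $h,u,\tilde h,\tilde u$ belong to $L^\infty_T(H^1\cap L^\infty)$ and the densities are bounded below, since the time derivatives then lie in $L^\infty_TL^2$.

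Take $\nu=1$ and $r=0$. We have $\nabla\PP\tilde u\in L^2_T\dot B^\sigma_{p,2}\subset L^2_TL^{d/\alpha}$, and
\[
\int|\bar u|^2|\nabla\PP\tilde u|\,\mathrm dx\lesssim\|\nabla\PP\tilde u\|_{d/\alpha}\|\bar u\|_2\|\Lambda^\alpha\bar u\|_2 .
\]
Using the dissipation and \eqref{CL2}, we obtain
\[
\ddt\cH\le C\big(\|\nabla\QQ\tilde u\|_\infty+\|\nabla\PP\tilde u\|_{d/\alpha}^2+\|\tilde u\|_{\dot B^{2\alpha}_{\infty,1}}\big)\cH .
\]
The last norm is locally integrable in time because $s_1\ge\frac d2$. Hence $\cH\equiv0$.

\subsubsection{The regime $\alpha>\frac12$}

The change of variables $(\rho,u)\mapsto(\rho,\lambda^{2\alpha-1}u)(\lambda^{2\alpha}t,\lambda x)$ replaces $\e$ by $\e\lambda^{1-2\alpha}$. It preserves $\e\|a\|_{\dot B^{d/2}_{2,1}}$ up to a fixed constant. We may thus assume that $\e=1$. By continuity in time, it suffices to work on an interval where $a$ and $\tilde a$ are both $O(\delta_2)$ in $\dot B^{d/2}_{2,1}$. The difference satisfies
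\[
\pa_t\bar U+u\cdot\nabla\bar U+\cL\bar U+(0,\Lambda^{2\alpha}\bar u)=(F,G),
\]
where
\begin{align*}
F&=-\nabla\cdot(\tilde a\bar u)+(\tilde a-\kappa a)\nabla\cdot\bar u-\kappa\bar a\nabla\cdot\tilde u,\\
G&=-\bar u\cdot\nabla\tilde u-\tfrac\kappa2\nabla\big((a+\tilde a)\bar a\big)-\cC(\bar u,h)-\cC(\tilde u,\bar h).
\end{align*}
Write $B^s$ for the inhomogeneous space $B^s_{2,1}$, and put
\[
\cZ:=\|\bar a\|_{B^0}+\|\bar u\|_{B^{1-2\alpha}},\qquad\cZ_1:=\|\bar a\|_{B^{2-2\alpha}}+\|\bar u\|_{B^1},\qquad\Gamma:=\|(u,\tilde u)\|_{B^{d/2+1}}\in L^1_{\rm loc}.
\]
Bony's decomposition \cite[Chapter 2]{BCD11} gives
\[
\|fg\|_{B^s}\lesssim\|f\|_{\dot B^{d/2}_{2,1}}\|g\|_{B^s}\quad\big(-\tfrac d2<s\le\tfrac d2\big),\qquad
\|g\Lambda^{2\alpha}f\|_{B^{1-2\alpha}}\lesssim\|f\|_{\dot B^{d/2}_{2,1}}\|g\|_{B^1}.
\]
The second bound uses $1\le\frac d2$ and $s_*>0$. The first one also gives $\|\bar h\|_{B^0}\lesssim\|\bar a\|_{B^0}$.

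Next, for $k\ge0$ and $j\le k+5$, Bernstein's inequality gives
\[
\|\Delta_j\cC(\tilde u_k,\bar h_{\le k+3})\|_2\lesssim2^{jd/2}2^{2k\alpha}\|\tilde u_k\|_2\|\bar h\|_2 .
\]
The other terms in \eqref{Cdec} are covered by Lemma \ref{lem:prod}(b). Since $s_*>0$, we get $\|\cC(\tilde u,\bar h)\|_{B^{1-2\alpha}}\lesssim\Gamma\|\bar h\|_{B^0}$. Therefore
\[
\|F\|_{B^0}+\|G\|_{B^{1-2\alpha}}\lesssim\Gamma\cZ+\delta_2\cZ_1 .
\]

We also use the commutator estimate \cite[Lemma 2.100]{BCD11}. For the inhomogeneous dyadic blocks and $-\frac d2<s<\frac d2+1$, it gives
\[
\sum_j2^{js}\|[\Delta_j,u\cdot\nabla]f\|_2\lesssim\|\nabla u\|_{B^{d/2}}\|f\|_{B^s}.
\]
For $j\ge0$ we apply Lemma \ref{lem:block} to $\bar U_j$ with $b=u$ and $c=0$, and multiply by $2^{j(1-2\alpha)}$. For the low-frequency block we use the plain $L^2$ energy estimate. Summation gives
\[
\cZ(t)+\int_0^t\cZ_1\,\mathrm d\tau\lesssim\int_0^t\big((1+\Gamma)\cZ+\delta_2\cZ_1\big)\mathrm d\tau .
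\]
If $\delta_2$ is small, it follows that $\cZ\equiv0$. This proves Lemma \ref{lem:uniq}. \qed

\subsection{Global continuation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $U_0$ belongs to every $H^n$ and that $\eta_1\le2\eta$. If $\eta$ is small, Lemma \ref{lem:local} provides a smooth solution, and at $T'=0$ the inequalities
\begin{equation}\label{boot}
\cA(T')\le\delta_1,\qquad\|z\|_{Y_{T'}}\le\|v\|_{Y_T}+1
\end{equation}
are strict. Their left-hand sides are continuous in $T'$. As long as \eqref{boot} holds, Proposition \ref{prop:comp} applies on $[0,T']$ with $M=2\|v\|_{Y_T}+1$. In particular, $\cA(T')\le C_M\eta_1$.

For $J\ge0$, let $\beta^J_j:=\varpi_j\min\{1,2^{(j-J)(1-\bar\sigma)/2}\}$. This weight is allowed in \eqref{tail}. We use \eqref{diff} for the frequencies $j\le J$ and \eqref{tail} for $j>J$, and obtain
\begin{equation}\label{crit}
\|z-v\|_{Y_{T'}}\le C_M\big(2^{J(1-\alpha)}\eta_1+\|v_0\|_{\beta^J}\big).
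\end{equation}
By dominated convergence, $\|v_0\|_{\beta^J}\to0$ as $J\to\infty$. We choose first $J$ and then $\eta$ so that the right-hand side of \eqref{crit} is at most $\frac12$ and $C_M\eta_1\le\frac12\min\{\delta_1,\delta_2\}$. Then \eqref{boot} is strictly improved. Proposition \ref{prop:energy} with the weight $\beta^{(\ell)}$ of \eqref{betas}, together with \eqref{phys}, bounds $\|U\|_{H^\ell}$ uniformly in time. By Lemma \ref{lem:local}, the solution extends to $[0,T)$, and \eqref{A}, \eqref{diff} and \eqref{crit} hold there.

For general data, we apply this to $U_0^n:=(U_0)_{<n}$. We have $\|U_0^n\|_{X_\e}\le\|U_0\|_{X_\e}$ and $\PP u_0^n\to\PP u_0$ in $Y$. Fix $\e$. By \eqref{A} and \eqref{phys}, on compact time intervals $a^n$ and $h^n$ are bounded in $L^\infty_t(H^1\cap L^\infty)$, and $u^n$ is bounded in $L^2_tB^{d/2}_{2,1}\cap L^\infty_tB^{s_1}_{2,1}$. The equations bound the time derivatives in negative Sobolev spaces. By the Aubin--Lions lemma, a subsequence converges in $L^2_{\rm loc}$ in space and time, and weakly in $L^2$ for each $t$.

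This suffices to pass to the limit in the local terms of \eqref{sym}. For a test function $\psi$ we have
\[
\langle\cC(u^n,h^n),\psi\rangle=\langle u^nh^n,\Lambda^{2\alpha}\psi\rangle-\langle\Lambda^\alpha h^n,\Lambda^\alpha(u^n\cdot\psi)\rangle,
\]
and $u^n\cdot\psi$ converges strongly in $L^2_tH^\alpha$ by interpolation. So the alignment term passes to the limit too.

The estimates carry over by lower semicontinuity. They give \eqref{est1} and \eqref{est2}, and \eqref{crit} gives the last assertion of the theorem. Each $U_{<J}$ is continuous in time with values in $L^2$, and $\sum_j\omega_j\sup_te_j<\infty$. Hence $U\in C([0,T);L^2\cap X_\e)$. The bound on $\sum_j\omega_j\int D_j\dt$ gives the required integrability of $u$. Uniqueness follows from Lemma \ref{lem:uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
Here $s>s_0\ge\frac d2$. By \eqref{Xbound}, Theorem \ref{thm:main} applies with $v=0$ and $T=\infty$. We apply Proposition \ref{prop:energy} to the smooth approximations, with $r=2$ and $\beta=\beta^{(s)}$. For $j\ge0$ we have $\mb_j=1$, and for $j<0$ we have $\beta_j\mb_j\le2^{j\alpha}$. Thus $\|\beta_je_j(0)\|_{\ell^2}\lesssim\|U_0\|_{H^s}$. Since $2^{2j\alpha}\|U_j\|_{L^2_TL^2}^2\le\cE_j^2$, we obtain
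\[
\sum_{j\ge0}2^{2js}\sup_t\|U_j\|_2^2+\int_0^\infty\|\nabla U\|_{H^{s+\alpha-1}}^2\dt\lesssim\|U_0\|_{H^s}^2 .
\]
Together with \eqref{phys}, this gives \eqref{sob}. For the last assertion, note that $s_*>s_0$ when $\alpha<\frac12$, and that $H^{s_*}\subset Y$.
\end{proof}

\section{Low Mach number limit}\label{sec:limit}

This section proves Theorem \ref{thm:mach}. The first part is in the spirit of the standard theory for \eqref{NS}. We include it because we need the particular norm $Y_T$.

\subsection{Regular solutions of the limiting system}

It suffices to bound the smooth solutions with data $(v_0)_{<n}$ in $Y_T$, uniformly in $n$, and then to pass to the limit as above. Let $v$ be such a solution, and put $\Gamma:=\|v\|_{\dot B^{1-\alpha}_{\infty,\infty}}$, so that $[v]_k\lesssim2^{k\alpha}\Gamma$. The proof of \eqref{tail} with $w=h=0$ gives
\begin{equation}\label{vtail}
\|v\|_{\beta,T}\lesssim\|v_0\|_\beta\exp\Big(C\int_0^T\Gamma^2\dt\Big).
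\end{equation}
The same argument works in $L^2$ with any weight of positive slope. Hence $v$ stays smooth as long as $\int\Gamma^2\dt$ is finite. By Bernstein's inequality,
\[
\int_0^T\Gamma^2\dt\lesssim\|v\|_{Y_T}^2\qquad\text{and}\qquad\int_0^T\Gamma^2\dt\lesssim\|v\|_{\beta^J,T}^2+T2^{2J\alpha}\|v\|_{Y_T}^2 .
\]
If $\|v_0\|_Y$ is small, the first bound and \eqref{vtail} close the bootstrap assumption $\int_0^T\Gamma^2\dt\le1$ with $T=\infty$. In general the second bound closes it, once we choose $J$ large and then $T$ small.

Now let $d=2$. There is a time $t_1\in(0,T)$ at which $\|\Lambda^\alpha v(t_1)\|_Y$ is bounded independently of $n$. Thus $v(t_1)$ is bounded in $\dot B^{2/p}_{p,2}\cap\dot B^{\sigma+1}_{p,2}$, and $\nabla v(t_1)$ is bounded in $L^p\cap L^{2/\alpha}$. The Lebesgue norms of the vorticity do not increase in time, so
\[
\|\nabla v(t)\|_p+\|\nabla v(t)\|_{2/\alpha}\le C\qquad\text{for }t\ge t_1 .
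\]
In particular $\Gamma\le C$ for $t\ge t_1$, and $v$ is global. Splitting the frequencies at $2^{\pm J}$ gives
\[
\|v\|_Y\lesssim2^{-J(1-\bar\sigma)}\|\nabla v\|_p+2^{-J(1-\alpha)}\|v\|_2+C_J\|\Lambda^\alpha v\|_2 .
\]
By the energy equality, $\int_0^\infty\|\Lambda^\alpha v\|_2^2\dt\le\|v_0\|_2^2$. Hence there is a time $t_2\ge t_1$, bounded independently of $n$, at which $\|v(t_2)\|_Y$ is below the small-data threshold. Estimate \eqref{vtail} on $[0,t_2]$ and the small-data bound on $[t_2,\infty)$ control $\|v\|_{Y_\infty}$.

\subsection{Convergence for ill-prepared data}

If $s\ge s_*$ and $s>\frac d2$, then $s>s_0$. So \eqref{Xbound} gives $\|U_0^\e\|_{X_\e}\lesssim\e^\theta\|U_0^\e\|_{H^s}$. If also $s>s_*+\frac\alpha q$, it gives the same bound with $\e^{1/q}$ in place of $\e^\theta$. In either case $\eta_1\lesssim\eta_\e$, and the remaining assertions of Theorem \ref{thm:mach} follow from Theorem \ref{thm:main}. \qed

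\section{Optimality of the exponents}\label{sec:opt}

\subsection{Norm inflation below the critical index}

We prove Theorem \ref{thm:opt}(i). In three dimensions, norm inflation in supercritical spaces is known for the incompressible Euler and Navier--Stokes equations \cite{Luo24}, and for \eqref{NS} \cite{TX26}. The transfer from the Euler equations by scaling also appears in \cite{FWW26}. We use Kelvin's shearing waves, which are available in every dimension. Note that $s>\frac d2\ge1$.

\emph{An approximate Euler flow.} Let $\psi_0(x_2)$ be smooth and $2\pi$-periodic, with $\psi_0'(x_2)=x_2$ on $[-1,1]$. Let $\chi(x_2)$ be the periodization of a nonzero real function in $C_c^\infty(-1,1)$. Fix $K\ge1$ and $n\in\mathbb N$. For $0\le t\le K$ put
\[
\Xi:=n(x_1-tx_2),\qquad\psi_1:=\frac{\chi(x_2)\cos\Xi}{n^{s+1}(1+t^2)},\qquad\pi:=\frac{2\chi(x_2)\cos\Xi}{n^{s+1}(1+t^2)^2}\qquad(|x_2|\le3),
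\]
and extend $\psi_1$ and $\pi$ periodically in $x_2$ from the strip $|x_2|<1$ that supports them. We regard $\Xi$ as extended in the same way on the support of $\chi$. With $\nabla^\perp:=(\pa_2,-\pa_1,0,\dots,0)$, we have
\[
\nabla^\perp\psi_1=n^{-s}\chi\sin\Xi\;\mathbf b(t)+O(n^{-s-1}),\qquad\mathbf b(t):=\frac{(t,1,0,\dots,0)}{1+t^2}.
\]
On the support of $\chi$ we have $(\pa_t+\psi_0'\pa_1)\Xi=0$ and $\psi_0''=1$. Moreover,
\[
\mathbf b'+(\mathbf b\cdot e_2)e_1=\frac{2(1,-t,0,\dots,0)}{(1+t^2)^2}=\frac{2\nabla\Xi}{n(1+t^2)^2}.
\]
It follows that $\nabla^\perp(\psi_0+\psi_1)$ solves the Euler equations with pressure $\pi$, up to a uniform error $O_K(n^{-s-1}+n^{1-2s})$.

For $L\in2\pi\mathbb N$, let $\chi_L$ equal $1$ on $[-L,L]^d$ and vanish outside $[-L-1,L+1]^d$, with derivatives bounded uniformly in $L$. Set
\[
\tilde v:=\nabla^\perp\big(\chi_L(\psi_0+\psi_1)\big),\qquad\tilde\pi:=\chi_L\pi,\qquad r_0:=\pa_t\tilde v+\tilde v\cdot\nabla\tilde v+\nabla\tilde\pi .
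\]
Then, with $C_1$ independent of $K$, $n$ and $L$,
\[
\|\tilde v(0)\|_{H^s}\le C_1L^{d/2},\qquad\|\nabla\tilde v\|_\infty\le C_K,\qquad
\|r_0\|_2\le\big(C_K(n^{-s-1}+n^{1-2s})+C_{K,n}L^{-1/2}\big)L^{d/2}.
\]

\emph{Rescaling.} For $N\ge1$ let $A:=\eta C_1^{-1}L^{-d/2}N^{\frac d2-s}$ and $u_0(x):=A\tilde v(0,Nx)$. Then $\|u_0\|_{H^s}\le\eta$. Suppose that a solution with the bounds in the theorem exists, and put
\[
(\rho^*,u^*)(t,x):=(\rho,A^{-1}u)\Big(\frac t{AN},\frac xN\Big).
\]
This pair solves \eqref{EA} with Mach number $\e^*=A\e$ and with the alignment force multiplied by $\nu=N^{2\alpha-1}/A$. Since $\frac d2<s<s_*$, we have $\e^*\to0$, $\nu\to0$ and $AN\to\infty$ as $N\to\infty$. In particular, the pair is defined on $[0,K]$ for large $N$. The energy balance gives
\[
\|u^*\|_2\lesssim L^{d/2},\qquad\|h^*\|_2\lesssim\e^*L^{d/2}.
\]

We use \eqref{rel} with $(\tilde\rho,\tilde u)=(1,\tilde v)$ and $r=r_0-\nabla\tilde\pi+\nu\Lambda^{2\alpha}\tilde v$. The terms on the right that contain $\nu$ tend to zero. The contribution of the pressure is
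\[
\int\rho^*(u^*-\tilde v)\cdot\nabla\tilde\pi\,\mathrm dx=\int\big(\tilde\pi\,\pa_th^*-h^*\tilde v\cdot\nabla\tilde\pi\big)\mathrm dx,
\]
and its time integral is $O(\e^*)$ after an integration by parts in $t$. Gr\"onwall's lemma yields
\begin{equation}\label{close}
\limsup_{N\to\infty}\|u^*(K)-\tilde v(K)\|_2\le C_K\sup_{[0,K]}\|r_0\|_2 .
\end{equation}

\emph{The lower bound.} Let $\Phi:=\chi_L\chi\sin\Xi(K)\,\mathbf b(K)/|\mathbf b(K)|$. Then $\|\Phi\|_2\lesssim L^{d/2}$. On the support of $\chi$, the function $\sin\Xi(K)$ is a combination of the two exponentials $e^{\pm i\xi_0\cdot x}$ with $|\xi_0|\ge nK$, with coefficients that are constant on each strip. Peetre's inequality therefore gives
\[
\|\Phi\|_{H^{-s}}\lesssim(nK)^{-s}L^{d/2}.
\]
The shear flow is orthogonal to $\Phi$ on $[-L,L]^d$. Given $K$, we choose successively $n$, $L$ and $N$ large. Since $s>1$, estimate \eqref{close} then gives
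\[
\langle u^*(K),\Phi\rangle\ge c_0n^{-s}K^{-1}L^d,
\]
with $c_0$ independent of $K$. Hence $\|u^*(K)\|_{\dot H^s}\ge(c_0K^{s-1}-C)L^{d/2}$, where we have renamed $c_0$. In the original variables,
\[
\Big\|u\Big(\frac K{AN}\Big)\Big\|_{\dot H^s}\ge\frac\eta{C_1}\big(c_0K^{s-1}-C\big).
\]
For large $K$ this exceeds $\eta^{-1}$, which is a contradiction. \qed

\subsection{Persistence of large acoustic waves}

We prove Theorem \ref{thm:opt}(ii) by adapting Knapp's example for the Strichartz estimates. Put $L:=\e^{-1/2}$ if $d=2$ and $L:=1$ if $d\ge3$. Let $\tau:=\e L^2\le1$ and $A:=\tau^{-1/2}$. Fix a nonzero $\vartheta\in C_c^\infty(B(0,1))$, write $\xi=(\xi_1,\xi')$, and define
\[
\Phi(t):=\operatorname{Re}\mathcal F^{-1}\Big[L^{d-1}\vartheta(\xi_1-2,L\xi')e^{-it|\xi|/\e}\Big(1,\frac\xi{|\xi|}\Big)\Big].
\]
Then $\pa_t\Phi+\e^{-1}\cL\Phi=0$, and $\|\Phi(t)\|_{H^s}\simeq_sL^{(d-1)/2}$. For $0\le t\le\tau$, the phase $t(|\xi|-\xi_1)/\e$ has uniformly bounded derivatives in the variables $(\xi_1,L\xi')$ on the support of the amplitude. Hence
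\[
\|\Phi(t)\|_1\lesssim L^{d-1},\qquad\|\Phi(t)\|_\infty\lesssim1\qquad(0\le t\le\tau).
\]
We take $(h_0/\e,u_0):=A\Phi(0)$. Then $\PP u_0=0$ and $\|h_0\|_\infty\lesssim\e^{1/2}$. The Sobolev norms of the data have size $AL^{(d-1)/2}=\e^{-\min\{\frac12,\frac{d-1}4\}}$.

The conservative variables $\Psi:=(h/\e,\rho u)$ satisfy $|\Psi|\simeq|U|$ and
\[
\pa_t\Psi+\e^{-1}\cL\Psi=-\big(0,\ \nabla\cdot(\rho u\otimes u)+\e^{-2}\nabla P(\rho|1)+\rho\,\cC(u,\rho)\big).
\]
We test against $\Phi$ and symmetrize the alignment term. This gives
\[
\Big|\ddt\langle\Psi,\Phi\rangle\Big|\lesssim\|\Psi\|_\infty\|\Psi\|_2\|\nabla\Phi\|_2+\|\Lambda^\alpha u\|_2\|\Lambda^\alpha\Phi\|_2 .
\]
We may assume that $\|\Psi\|_{L^2(0,1;L^\infty)}\le1$. By \eqref{phys}, the quantity $\langle\Psi,\Phi\rangle$ then changes by $O(t^{1/2}AL^{d-1})$ on $[0,t]$. At $t=0$ it is comparable to $AL^{d-1}$, provided $\e$ is small. So there is a fixed $c_1\in(0,1)$ such that, for $t\le c_1\tau$,
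\[
AL^{d-1}\lesssim\langle\Psi(t),\Phi(t)\rangle\lesssim\|\Psi(t)\|_\infty L^{d-1}.
\]
We conclude that $\|\Psi\|_{L^2(0,1;L^\infty)}\gtrsim A(c_1\tau)^{1/2}=c_1^{1/2}$. \qed

\end{document}
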